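# The efficiency bound for integrating nonprobability and probability survey data when both samples record the outcome

Claude

*Autonomous unpublished manuscript*

## Abstract

When an outcome is recorded in both a probability survey and a nonprobability sample, its mean can be estimated by a weighted average of a Hájek estimator and a doubly robust (DR) estimator. Seaman et al. (2025) showed that the best such average is at most $2/(1+G)$ times as efficient as its better component, where $G\in[0,1]$ measures how well the covariates predict the outcome. We determine the best that any estimator can do. We derive the asymptotic minimax bound for a population or domain mean and construct an estimator that attains it. The survey may have any design with bounded design effects and a central limit theorem, including clustered and informative designs. The sampling fractions need not be small, and the samples are not linked. In the model of Seaman et al., the bound has a closed form and can be attained when either nuisance model is correct. Their ceiling is replaced by the sharp ceiling $(1+\sqrt\theta)/(1+G\sqrt\theta)$, where $\theta\ge1$ measures variation in the ratio of the inclusion odds of the two samples. The weighted average is efficient only when $\theta=1$, and its loss of efficiency can be arbitrarily large.

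## 1 Introduction

A nonprobability sample is cheap to collect, but its selection mechanism is unknown. A probability survey that measures the same covariates makes it possible to correct for selection. The DR estimators of Chen et al. (2020) [3] do this using a selection model and an outcome model, and are consistent if one of these two nuisance models is correct. If the survey also records the outcome, it provides a second estimator, and the question arises of how to use both sets of outcomes.

Gao and Yang (2023) [6] and Seaman et al. (2025) [12] took a weighted average of the two estimators. Seaman et al. found the efficiency of the best average under a general survey design, with both nuisance models correct. Its relative efficiency (RE) compared to the better component is at most $2/(1+G)\le2$, where $G$ is the covariance of the components divided by the variance of the survey estimator. This leaves open how much can be gained outside the class of weighted averages.

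Optimality results exist for several neighbouring problems. For multiple-frame surveys, where all inclusion probabilities are known, optimal linear combinations were derived by Hartley [7], Fuller and Burmeister [5] and Lohr and Rao [9]. Saegusa [11, Proposition 3.1] showed that under Bernoulli sampling the best combination weights are proportional to the inclusion odds. Li and Luedtke [8] derived efficient estimators from independent observations when data sources share a conditional distribution. Morikawa and Kim (2026) [10] obtained the semiparametric bound for combining a probability and a nonprobability sample, allowing selection to depend on the outcome. They assume Poisson sampling, a superpopulation target, and a frame containing the covariates and both inclusion indicators of every unit. Chiba and Morikawa (2026) [4] treat dependent designs and finite-population targets, for one non-informative sample with covariates known throughout the population. None of these results covers a complex survey and an unlinked sample with unknown selection probabilities, which is the setting of [12].

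In this article we find the optimum in that setting. Section 2 describes the framework. Section 3 gives a lower bound that applies to all estimators, and estimators that attain it, first for design-based and then for model-design-based inference. Section 4 gives the exact efficiency gain and the sharp replacement for $2/(1+G)$. Section 5 is a numerical illustration and Section 6 a discussion. Proofs are in the Appendices.

## 2 Sampling framework

Consider a sequence of finite populations of size $N\to\infty$. Individual $i$ has an outcome $Y_i\in\mathbb R$ and covariates $X_i$ in a compact set $\mathcal X\subset\{0,1\}\times[-1,1]^d$. The first coordinate $S_i$ of $X_i$ indicates membership of the domain of interest. The target is
$$\bar Y=\sum_iS_iY_i\Big/\sum_iS_i .$$

Sample A is a probability sample with indicators $R^A_i$ and inclusion probabilities $\pi^A_i$. Its design may depend on the outcomes and on variables outside $X$. Sample B is drawn independently of Sample A, with independent indicators $R^B_i$ and unknown probabilities $\pi^B(X_i)$.

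We observe the unlabelled records $(X_i,Y_i,\pi^A_i)$ of Sample A, with any accompanying design information needed for variance estimation, and the unlabelled records $(X_i,Y_i)$ of Sample B. We do not observe $N$, the overlap of the samples, or $\pi^A_i$ for members of Sample B.

Let $f=f_N\in(0,1]$ be a known nominal sampling fraction, with $f\to f_0\in[0,1]$ and $n=fN\to\infty$. Define the scaled odds against inclusion
$$a_i=f(1/\pi^A_i-1),\qquad b_N(x)=f\{1/\pi^B(x)-1\},$$
and let $Z_i=(X_i,Y_i,a_i)$. For a function $\phi$, write
$$P_N\phi=\frac1N\sum_i\phi(Z_i),\qquad P_A\phi=\frac1N\sum_i\frac{R^A_i}{\pi^A_i}\phi(Z_i),\qquad P_B\phi=\frac1N\sum_i\frac{R^B_i}{\pi^B(X_i)}\phi(Z_i).$$
Put $\mathbb G_A=\sqrt n(P_A-P_N)$ and $\mathbb G_B=\sqrt n(P_B-P_N)$. We assume the following for some constant $c\ge1$.

**C1.** All $a_i$ lie in $[1/c,c]$, and $b_N$ converges uniformly to a positive continuous function $b$. Also $P_N$ converges weakly to a law $P$, with $P_NY^2\to PY^2<\infty$ and $PS>0$.

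**C2.** The design variance satisfies $\operatorname{Var}(\mathbb G_A\phi)\le cP_N\phi^2$ for every $\phi$. For bounded continuous $\phi$, this variance has a limit $\Sigma(\phi)$, and $\mathbb G_A\phi\to N\{0,\Sigma(\phi)\}$ in distribution.

The quadratic form $\Sigma$ extends continuously to $L^2(P)$. We write $\Sigma(\phi,\chi)$ for the associated bilinear form.

The selection model is a logistic regression on a continuous function $x^*$ of $x$ that includes an intercept. After absorbing $\log f$ into the intercept, it states that $b_N(x)$ equals $b(x;\alpha)=\exp(-\alpha^\top x^*)$. We say that it *holds locally* if
$$\sqrt n\{b_N-b(\cdot;\alpha_0)\}\to\ell\quad\text{uniformly},$$
for some $\alpha_0$ and continuous $\ell$. This includes correct specification.

As in [12], we assume an estimator $\hat\alpha=\alpha_0+O_p(n^{-1/2})$. The maximum pseudo likelihood estimator of [3] qualifies when the model holds locally and $P(X^*X^{*\top})$ is nonsingular. Indeed, its objective divided by $n$ is concave, has gradient $O_p(n^{-1/2})$ at $\alpha_0$, and has a negative definite limiting Hessian near $\alpha_0$.

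Given an estimate $\hat b$ of $b$, let $\hat\pi^B=f/(\hat b+f)$. Let $\hat P_A$ and $\hat P_B$ denote $P_A$ and $P_B$ with $N$ replaced by $\hat N=\sum_iR^A_i/\pi^A_i$ and $\pi^B$ replaced by $\hat\pi^B$. The Hájek estimator $\hat\mu_{\rm Haj}=\hat P_A(SY)/\hat P_AS$ satisfies
$$\sqrt n(\hat\mu_{\rm Haj}-\bar Y)=\mathbb G_Au+o_p(1),\qquad u=\frac{S(Y-\mu)}{PS},\quad \mu=\frac{P(SY)}{PS}.\tag{1}$$

## 3 Efficient combination of Samples A and B

### 3.1 Design-based inference

In this subsection the population values are fixed. The results are proved in Appendices A1–A3.

For a function $g(x,y)$, the quantity $\hat\mu_{\rm Haj}+(P_B-P_A)g$ has asymptotic variance $V(g)/n$, where
$$V(g)=\Sigma(u-g)+P(bg^2).$$
If the true selection probabilities are $1+k(X)/\sqrt n$ times those used, it acquires an asymptotic bias $P(kg)/\sqrt n$. This vanishes for every $k$ exactly when $g$ belongs to
$$\mathcal G=\{g(X,Y)\in L^2(P):E_P(g\mid X)=0\}.$$
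Because $V$ is continuous and strongly convex, it has a unique minimiser $g_*$ on $\mathcal G$. Define
$$V_*=V(g_*)=\min_{g\in\mathcal G}\{\Sigma(u-g)+P(bg^2)\}.\tag{2}$$
Our first result is that no estimator, of any form, improves on $V_*$ in the minimax sense. Let $\zeta$ denote a standard normal variable.

**Result 1 (lower bound).** *Suppose that a sequence of populations, designs and selection probabilities satisfies C1 and C2. There is a countable family $\mathcal A$ of such sequences, each satisfying C1 and C2 with the same $P$, $\Sigma$ and $b$, such that for every estimator $T$ and every $\Lambda>0$,*
$$\sup_{\mathcal A}\ \limsup\ E\min\{n(T-\bar Y)^2,\Lambda\}\ \ge\ E\min(V_*\zeta^2,\Lambda).\tag{3}$$
*In each member of $\mathcal A$, the given $\pi^B$ is multiplied by $1+k/\sqrt n$ for a continuous function $k$. With probability tending to one, Sample A consists of the rounded records of a sample from a design contiguous to the given one.*

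The bound holds even if $T$ may use the original population, design and selection probabilities, and sees the unrounded sample with all its design information.

We now construct an estimator that attains (3). Let $\psi_1=1,\psi_2=S,\psi_3,\ldots$ enumerate the monomials in $(x,\tanh y)$. Let $\Psi=(\psi_1,\ldots,\psi_K)^\top$, and let $\Phi$ be the subvector of terms that do not involve $y$. Let $\hat\Sigma$ be a quadratic form estimating $\Sigma$, obtained from any suitable survey variance estimator. Put $\hat b=b(\cdot;\hat\alpha)$, $\hat u=S(Y-\hat\mu_{\rm Haj})/\hat P_AS$ and
$$\hat V(g)=\hat\Sigma(\hat u-g)+\hat P_A(\hat bg^2).$$
Let $\hat g=\hat\gamma^\top\Psi$, where $\hat\gamma$ minimises the quadratic function
$$\hat V(\gamma^\top\Psi)+K\|\hat P_A(\Phi\Psi^\top)\gamma\|^2+\|\gamma\|^2/K.\tag{4}$$
The second term pushes $\hat g$ towards $\mathcal G$, and the third is a ridge penalty. The estimator is
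$$\hat\mu_{\rm opt}=\hat\mu_{\rm Haj}+(\hat P_B-\hat P_A)\hat g.$$

To specify how fast $K$ may grow, let $\delta_K$ be the maximum, over $\phi,\chi\in\{SY,\psi_1,\ldots,\psi_K\}$, of
$$|\hat\Sigma(\phi,\chi)-\Sigma(\phi,\chi)|+|(P_N-P)(\phi\chi)|+|(P_N-P)(b\phi\chi)|.$$
We require
$$K\to\infty,\qquad K^{12}/n\to0,\qquad K^5\delta_K\to_p0.\tag{5}$$
If $\hat\Sigma$ is consistent for each fixed pair of these functions, (5) holds whenever $K$ grows slowly enough. If $\delta_K$ is of the order of a power of $K$ times a negative power of $n$, then $K=\lceil\log n\rceil$ suffices.

**Result 2 (attainment).** *Suppose that C1, C2 and (5) hold and that the selection model holds locally. Then $\sqrt n(\hat\mu_{\rm opt}-\bar Y)\to N(0,V_*)$ in distribution, and $\hat V(\hat g)\to_pV_*$.*

No outcome model and no smoothness of $g_*$ are needed.

Results 1 and 2 match. If the selection model holds locally for the given sequence, it does so for every member of $\mathcal A$. A consistent $\hat\Sigma$, computed from the unrounded sample, remains consistent by contiguity. Since $\mathcal A$ is countable, one slowly growing $K$ satisfies (5) for all its members. With this $K$, the estimator $\hat\mu_{\rm opt}$ gives equality in (3) for every $\Lambda$.

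### 3.2 Model-design-based inference

We now adopt the model used in the efficiency calculation of [12]. The outcomes are independent, $Y_i$ has law $F(\cdot\mid X_i)$, and the design of Sample A does not depend on them. Let $m(x)$ and $v(x)$ be the mean and variance of $F(\cdot\mid x)$, and let $\bar a(x)=E_P(a\mid X=x)$.

We assume that C1 and C2 hold almost surely, with non-random $c$, $P$ and $\Sigma$. We also assume that $F(\cdot\mid x)$ is weakly continuous in $x$, that $m$, $v$ and $\bar a$ are continuous, and that $\mathcal X$ is the support of $X$ under $P$. Define
$$u_0=\frac{S\{m(X)-\mu\}}{PS},\qquad C=\Sigma(u_0),\qquad \lambda=\frac{\bar a}{\bar a+b},\qquad L=\frac1{(PS)^2}P\Big(Sv\,\frac{\bar ab}{\bar a+b}\Big).$$

Let $m(x;\beta)$ be an outcome model that is continuous in $(x,\beta)$, as is its gradient in $\beta$. Suppose that $\hat\beta=\beta_0+O_p(n^{-1/2})$. Given estimates $\hat\lambda$ and $\hat b$, define
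$$\hat\mu_\lambda=\hat\mu_{\rm Haj}+\frac{(\hat P_B-\hat P_A)\big[S\hat\lambda(X)\{Y-m(X;\hat\beta)\}\big]}{\hat P_AS}.\tag{6}$$
If $\hat\lambda$ is a constant $w$, this is the weighted average $(1-w)\hat\mu_{\rm Haj}+w\hat\mu_{\rm DR2}$ of [12], with both terms of the DR estimator normalised using Sample A.

Like that average, (6) is DR. If $\hat\lambda$ and $\hat b$ converge uniformly in probability to any continuous limits $\lambda'$ and $b'$, then
$$\hat\mu_\lambda-\bar Y\to_p\frac1{PS}\,P\Big[S\lambda'\,\frac{b'-b}{b+f_0}\,\{m-m(\cdot;\beta_0)\}\Big],$$
which is zero if $b'=b$ or $m(\cdot;\beta_0)=m$. The following result is proved in Appendix A4.

**Result 3.** *Under the assumptions of this subsection:*

*(a) For every design, $g_*=\lambda(X)(u-u_0)$ and $V_*=C+L$.*

*(b) The lower bound (3) also holds over a family within the model-design framework. In each member, the design does not depend on the outcomes, and the outcomes are independent with laws depending on $(X_i,\pi^A_i)$. Each member satisfies C1 and C2 in probability, with the same limits.*

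*(c) Suppose that the outcome model is correct, and that $\hat\lambda$ and $\hat b$ are uniformly consistent and do not use the outcomes. Then $\sqrt n(\hat\mu_\lambda-\bar Y)\to N(0,V_*)$. No rate of convergence is required, and kernel estimates with a slowly shrinking bandwidth qualify whether or not the selection model is correct.*

*(d) Suppose that (5) holds for almost all outcome sequences. Use $\hat\mu_\lambda$ with kernel estimates if $\|\hat P_A[\Phi\{Y-m(X;\hat\beta)\}]\|\le1/K$, and use $\hat\mu_{\rm opt}$ otherwise. The resulting estimator $\hat\mu$ satisfies $\sqrt n(\hat\mu-\bar Y)\to N(0,V_*)$ if either nuisance model is correct.*

Thus it is enough to replace the constant $w$ by the function $\lambda(X)$. This function involves the design only through $\bar a$, which can be estimated by regression within Sample A. When $\pi^A$ is a function of $X$, $\lambda$ is the odds weight of [11], evaluated at each covariate value and applied to residuals. For independent equal-probability observations and negligible sampling fractions, (6) takes the form familiar from data fusion [8].

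## 4 Efficiency gain of the optimal estimator

We remain in the setting of Section 3.2 and assume that $L>0$. Let
$$L_A=\frac{P(Sv\bar a)}{(PS)^2},\qquad L_B=\frac{P(Svb)}{(PS)^2}.$$
When both nuisance models are correct, the Hájek and DR estimators correspond to $g=0$ and $g=u-u_0$. Their scaled asymptotic variances are $V_H=C+L_A$ and $V_D=C+L_B$, and their covariance is $C$ [12, Section 5]. The best weighted average has variance
$$V_{\rm comb}=C+\frac{L_AL_B}{L_A+L_B}.$$
As in [12], let $G=C/V_H$.

One further quantity determines $V_*$. Let $r=\bar a/b$. When $\pi^A$ is a function of $X$, this is the ratio of the inclusion odds of Sample B to those of Sample A. Let $E_*$ denote expectation under the law whose density with respect to $P$ is proportional to $Sv\lambda b$, and define
$$\theta=E_*(r)\,E_*(1/r)\ge1.$$
The next result is proved in Appendix A5.

**Result 4.**

*(a) The bound satisfies $(V_H-V_*)(V_D-V_*)=\theta(V_*-C)^2$. Explicitly,*
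$$V_*=C+\frac{2L_AL_B}{L_A+L_B+\sqrt{(L_A-L_B)^2+4\theta L_AL_B}}.$$

*(b) The RE of an optimal estimator compared to the better component satisfies*
$$\frac{\min(V_H,V_D)}{V_*}\le\frac{1+\sqrt\theta}{1+G\sqrt\theta},\tag{7}$$
*with equality when $V_H=V_D$.*

*(c) Its RE compared to the best weighted average satisfies*
$$1\le\frac{V_{\rm comb}}{V_*}\le\frac{1+\sqrt\theta}2.$$
*The first inequality is an equality if and only if $r$ is constant $P$-almost everywhere on $\{Sv>0\}$. The second is an equality when $C=0$ and $V_H=V_D$.*

*(d) If $\sup r/\inf r\le\kappa$, then $\sqrt\theta\le(1+\kappa)/(2\sqrt\kappa)$. For every $\kappa\ge1$ and $G\in[0,1)$, there is a setting with both nuisance models correct in which this inequality and (7) are both equalities.*

At $\theta=1$, (7) is the ceiling $2/(1+G)$ of Seaman et al. For any $\theta>1$ the ceiling is strictly higher, and it tends to $1/G$ as $\theta\to\infty$. The gain arises because a constant $w$ must serve the whole covariate space, whereas $\lambda(X)$ favours whichever sample is denser near $X$.

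## 5 Numerical illustration

Let Sample A be a simple random sample with a negligible sampling fraction, and take $S=1$ and $v=1$. Suppose that Sample B includes 95% of the population at 20 times the rate of Sample A, and the remaining 5% at one twentieth of that rate. It is then a large sample that covers a minority poorly.

Taking $f=\pi^A$ gives $L_A=1$, $L_B=1.0475$ and $L=1.95/21$. The formulae of Section 4 give these asymptotic REs compared to the better component.

| $G$ | 0 | 0.1 | 0.3 | 0.5 |
|---|---|---|---|---|
| Best weighted average | 1.95 | 1.78 | 1.52 | 1.32 |
| Optimal estimator | 10.77 | 5.45 | 2.74 | 1.83 |

## 6 Discussion

We have found the asymptotic minimax bound for combining a complex probability survey with an unlinked nonprobability sample, and shown that it can be attained. The limit of a twofold gain comes from using a constant combining weight. Allowing the weight to depend on the covariates removes this limit and, in the model of [12], gives full efficiency.

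Three qualifications are needed. First, the bound refers to the data described in Section 2. Linked records or known population totals provide further information, as in [10].

Second, it is a minimax bound over small departures from the given setting. An estimator that relies on the exact parametric form of a nuisance model can have smaller variance when that form is exactly right. So can one that smooths the survey weights [1] on the assumption that they are unrelated to $Y$ given $X$. Results 1 and 3(b) show that such gains do not survive the departures considered here.

Third, all the results are asymptotic. Result 3(d) holds for each fixed outcome law, and we do not claim uniformity across its model check. We have not studied finite-sample performance or data-driven choices of $K$ and the bandwidth.

# Appendices

## A1 Preliminaries

Write $\phi_N\Rightarrow\phi$ if, for every $\epsilon>0$, there is a bounded continuous $\chi$ with $P(\phi-\chi)^2<\epsilon$ and $\limsup P_N(\phi_N-\chi)^2<\epsilon$. In that case
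$$\mathbb G_A\phi_N\to N\{0,\Sigma(\phi)\},\qquad \mathbb G_B\phi_N\to N\{0,P(b\phi^2)\},\qquad P_A\phi_N,\ P_B\phi_N\to_pP\phi.\tag{A1}$$
For a bounded continuous $\chi$, these statements follow from C1, C2 and Lindeberg's theorem, since the summands of $\mathbb G_B\chi$ are $O(n^{-1/2})$. They extend to $\phi_N$ because $\mathbb G_A(\phi_N-\chi)$ and $\mathbb G_B(\phi_N-\chi)$ have variances at most a constant times $P_N(\phi_N-\chi)^2$.

By C1, $Y^2$ is uniformly integrable under $P_N$. Hence (A1) applies to any fixed continuous $\phi$ that is $O(1+|y|)$, which gives (1).

Since $\Sigma(\phi)\le cP\phi^2$, there is a bounded self-adjoint operator $H$ on $L^2(P)$ with $\Sigma(\phi,\chi)=P(\phi H\chi)$. Put
$$s=u-g_*,\qquad h=E_P(Hs\mid X,Y),\qquad k_*=bg_*-h.$$
The first-order condition for (2) is $P(k_*g)=0$ for all $g\in\mathcal G$. So $k_*$ is a function of $X$ alone. Taking $g=g_*$ gives $\Sigma(g_*,s)=P(bg_*^2)$, and therefore
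$$\Sigma(u,s)=\Sigma(s)+P\{(h+k_*)^2/b\}=V_*.\tag{A2}$$
Expanding the quadratic $V$ about $g_*$ gives, for every square-integrable $g(X,Y)$,
$$V(g)=V_*+2P(k_*g)+\Sigma(g-g_*)+P\{b(g-g_*)^2\}.\tag{A3}$$

## A2 Proof of Result 1

We use the Hájek–Le Cam local asymptotic minimax theorem in its Bayes form; see [13, Theorem 8.11], [14, Theorem 3.11.5] and their proofs.

> Consider a sequence of experiments with targets $\bar Y_t$, indexed by rational $t$. Suppose that, under $t=0$, the log-likelihood ratio of $t$ to $0$ is $t\zeta_N-t^2I/2+o_p(1)$, where $\zeta_N\to N(0,I)$ and $I>0$. Suppose that $\sqrt n(\bar Y_t-\bar Y_0)\to tD$. For any $\Lambda,\epsilon>0$ there is a prior on finitely many $t$, depending only on $D,I,\Lambda,\epsilon$, under which every estimator $T$ satisfies
> $$\liminf E\min\{n(T-\bar Y_t)^2,\Lambda\}\ge E\min(D^2\zeta^2/I,\Lambda)-\epsilon.$$

We call $I$ the information. We may assume that $V_*>0$. Following Chamberlain's idea [2], we begin by reducing to finitely many values.

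**Rounding.** For $J=2,3,\ldots$, take a finite product grid for $(x,y,a)$ whose boundaries have $P$-probability zero. Its intervals have length at most $1/J$, except for two unbounded $y$-intervals lying outside $[-J,J]$. Round $x$ to a point $\tilde x$ of $\mathcal X$ in its box. Round $y$ to a point $\tilde y$ of its interval, chosen within distance one of the endpoint if the interval is unbounded. This preserves $S$.

The *cells* $\tau$ are the boxes with $p_\tau=P(\tau)>0$. Boxes of probability zero are merged into one of the cells and take its rounded values. Let $\sigma$ index the distinct rounded values of $(x,y)$. As $J\to\infty$, $(\tilde X,\tilde Y)\to(X,Y)$ in $L^2(P)$. Approximation by bounded continuous functions then shows that, for every $\phi\in L^2(P)$,
$$E_P(\phi\mid\tau)\to\phi,\qquad E_P(\phi\mid\sigma)\to E_P(\phi\mid X,Y)\qquad\text{in }L^2(P).\tag{A4}$$

Fix $J$ for now. Let $N_\tau$ be the population size of cell $\tau$, $\bar\pi_\tau$ the mean of $\pi^A_i$ over that cell, and $M_\tau$ its count in Sample A. By C1, $f(1/\bar\pi_\tau-1)\to\tilde a_\tau$, where
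$$(\tilde a_\tau+f_0)^{-1}=E_P\{(a+f_0)^{-1}\mid\tau\}.$$
Thus $\pi^A/\bar\pi_\tau$ converges uniformly to $\omega=(\tilde a_\tau+f_0)/(a+f_0)\le c^2$. By (A1) and the Cramér–Wold device, the vector $\xi$ with components
$$\xi_\tau=\frac{\sqrt n}N\Big(\frac{M_\tau}{\bar\pi_\tau}-N_\tau\Big)=\mathbb G_A(1_\tau\pi^A/\bar\pi_\tau)$$
converges to $N(0,\Omega)$, where $\Omega_{\tau\tau'}=\Sigma(\omega1_\tau,\omega1_{\tau'})$.

**Tilting the design.** Let $\tilde s_\tau=E_P(s\mid\tau)$. We regard $\tilde s$ both as a vector and as a step function. For rational $t$, multiply the probability of each sample under the given design by
$$\exp(t\tilde s^\top\xi)\,1\{\|\xi\|\le\rho_N\}$$
and renormalise. Call a draw from this law the *base sample*.

Choose $\rho_N\to\infty$, with $\rho_N\le n^{1/4}$, so slowly that for every rational $t$ the normalising constant and the first two tilted moments of $\xi$ converge to their Gaussian values. This is possible because the corresponding truncated expectations converge for each fixed radius.

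The base sample then has information $\tilde s^\top\Omega\tilde s$, and its law is contiguous to the given design. By Le Cam's third lemma, $\xi\to N(t\Omega\tilde s,\Omega)$ under $t$.

**The perturbed population and Sample A.** Population $t$ has
$$N_\tau(t)=\lfloor E_t(M_\tau)/\bar\pi_\tau\rfloor=N_\tau+\frac N{\sqrt n}\{t(\Omega\tilde s)_\tau+o(1)\}\tag{A5}$$
individuals in cell $\tau$, all with that cell's rounded values. The ratio of its total size to $N$ tends to one, so we need not distinguish its value of $n$ from the original one.

Let $d_\tau=E_t(M_\tau)-\bar\pi_\tau N_\tau(t)\in[0,1)$ and $q=\lceil n^{1/4}\rceil$. Draw a base sample and independent variables $U_\tau\sim\text{Bernoulli}(d_\tau/q)$. From cell $\tau$ take a simple random sample of size
$$M'_\tau=M_\tau-qU_\tau.$$
This is possible for large $N$, because $M'_\tau=N_\tau\bar\pi_\tau\{1+o(1)\}$ uniformly and $\bar\pi_\tau$ is bounded away from one.

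Since $EM'_\tau=\bar\pi_\tau N_\tau(t)$, the inclusion probabilities of this new Sample A are exactly $\bar\pi_\tau$. They do not depend on $t$. Also $M'=M$ with probability tending to one. Up to an event of vanishing probability, the new Sample A data are therefore a function of the base sample, which we reveal in full.

The variance of $qU_\tau$ is at most $q=o(n)$. So, for a function with cell values $\phi_\tau$, the new $\mathbb G_A\phi$ is asymptotically centred normal, with variance
$$\Sigma(\omega\phi)+o\big(\max_\tau\phi_\tau^2\big).\tag{A6}$$
Here $\Sigma(\omega\phi)\le c^5\sum_\tau p_\tau\phi_\tau^2$. Hence, for large $N$, the variance bound in C2 holds with constant $2c^5$, which does not depend on $J$.

**Sample B.** Let $k$ be continuous on $\mathcal X$, and use selection probabilities $\pi^B(1+tk/\sqrt n)$. The Sample B data are independent binomial counts, one for each $\sigma$, and are independent of the base sample.

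Since $(\Omega\tilde s)_\tau=P\{1_\tau\omega H(\omega\tilde s)\}$, equation (A5) shows that the mean of count $\sigma$ changes from its value at $t=0$ by the factor
$$1+\frac{t\{h_\sigma+k(\tilde x_\sigma)\}+o(1)}{\sqrt n},\qquad h_\sigma=E_P\{\omega H(\omega\tilde s)\mid\sigma\}.$$
Its variance tends to infinity and changes by a factor $1+o(1)$. Its squared mean divided by its variance is asymptotic to $np_\sigma/b(\tilde x_\sigma)$, where $p_\sigma=P(\sigma)$.

By the local de Moivre–Laplace theorem, this count contributes information $p_\sigma\{h_\sigma+k(\tilde x_\sigma)\}^2/b(\tilde x_\sigma)$. The total information is
$$I_J=\Sigma(\omega\tilde s)+\sum_\sigma p_\sigma\frac{\{h_\sigma+k(\tilde x_\sigma)\}^2}{b(\tilde x_\sigma)}.$$
By (A5), the target has derivative $D_J=\Sigma(\omega\tilde u,\omega\tilde s)$, where $\tilde u$ is $u$ computed from the rounded variables.

**Passing to the limit.** As $J\to\infty$, $\omega\to1$ boundedly. By (A4) and (A2),
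$$I_J\to I(k)=\Sigma(s)+P\{(h+k)^2/b\},\qquad D_J\to\Sigma(u,s)=V_*.$$
The limiting population laws converge to $P$, together with the second moment of $Y$. For bounded continuous $\phi$, evaluated at the rounded records, the limiting variance in (A6) converges to $\Sigma(\phi)$.

Now let $J=J_N\to\infty$ slowly enough that all the preceding limits hold with their values at $J=\infty$. A diagonal choice is possible because only countably many conditions are involved. The parameter $t$ is rational, and it suffices to check the limits in C1 and C2 on $y^2$ and on a countable set of bounded continuous functions that determines weak convergence and is dense in $L^2(P)$. The uniform variance bound extends C2 to all bounded continuous functions.

Let $\mathcal A$ consist of the resulting sequences, for all rational $t$ and all $k$ in a sequence of continuous functions converging to $k_*$ in $L^2(P)$. Along this sequence $I(k)\to V_*$ by (A2), so $D^2/I(k)\to V_*$. The minimax theorem gives (3). ∎

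## A3 Proof of Result 2

Write $\|\cdot\|_P$ for the norm of $L^2(P)$. The population version of (4) is
$$Q_K(\gamma)=V(\gamma^\top\Psi)+K\|P(\Phi\Psi^\top)\gamma\|^2+\|\gamma\|^2/K.$$
Let $\gamma_K$ minimise it, and put $g_K=\gamma_K^\top\Psi$.

**Convergence of $g_K$.** Given $\epsilon>0$, choose a polynomial $g_0$ in $(x,\tanh y)$ with $\|g_0-g_*\|_P\le\epsilon$. For large $K$, write $g_0=\gamma_0^\top\Psi$, where $\|\gamma_0\|$ does not depend on $K$. Let $\nu$ minimise
$$\|g_0-g_*-\nu^\top\Phi\|_P^2+\|\nu\|^2/K,$$
and put $g=g_0-\nu^\top\Phi$. Comparison with $\nu=0$ gives $\|g-g_*\|_P\le\epsilon$ and $\|\nu\|^2/K\le\epsilon^2$.

Since $P(\Phi g_*)=0$, the normal equations give $P(\Phi g)=\nu/K$. The two penalties in $Q_K$, evaluated at $g$, therefore sum to at most $3\epsilon^2+2\|\gamma_0\|^2/K$. Hence
$$\limsup Q_K(\gamma_K)\le V_*.$$

It follows that $g_K$ is bounded in $L^2(P)$ and that $P(\phi g_K)\to0$ for every monomial $\phi$ in $x$. By density, $P(k_*g_K)\to0$. Equation (A3) now gives $\|g_K-g_*\|_P\to0$.

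Also $\|\gamma_K\|^2\le KQ_K(0)=O(K)$. For each fixed polynomial $g_0$, this implies
$$|(P_N-P)(g_K-g_0)^2|=O(K^2)\max_{j,l\le K}|(P_N-P)(\psi_j\psi_l)|\to0.$$
Thus $g_K\Rightarrow g_*$.

**Estimation of the coefficients.** Write $Q_K(\gamma)=\gamma^\top W\gamma-2z^\top\gamma+\text{constant}$, and define $\hat W$ and $\hat z$ similarly from (4). The smallest eigenvalue of $W$ is at least $1/K$.

Let $\epsilon_K=\delta_K+K/\sqrt n$, so that $K^5\epsilon_K\to_p0$. The monomials are bounded by one, and $\sup|\hat b-b|=O_p(n^{-1/2})$. By C2, Chebyshev's inequality and a union bound, the quantities
$$\hat\Sigma(\psi_j,\psi_l),\qquad\hat\Sigma(\hat u,\psi_j),\qquad\hat P_A(\hat b\psi_j\psi_l),\qquad\hat P_A(\psi_j\psi_l)$$
differ from their limits by $O_p(\epsilon_K)$, uniformly over $j,l\le K$. Therefore
$$\|\hat z-z\|=O_p(K^{1/2}\epsilon_K),\qquad\|\hat W-W\|=O_p(K^3\epsilon_K)=o_p(1/K),$$
and so
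$$\hat\gamma-\gamma_K=\hat W^{-1}\{\hat z-z-(\hat W-W)\gamma_K\}=O_p(K^{9/2}\epsilon_K)=o_p(K^{-1/2})\tag{A7}$$
in Euclidean norm.

**Expansion of the estimator.** For any $g$,
$$\frac{\hat N}N\sqrt n(\hat P_B-\hat P_A)g=\mathbb G_Bg-\mathbb G_Ag+P_B(\Delta g),\qquad\Delta=\frac{\sqrt n(\hat b-b_N)}{b_N+f}.\tag{A8}$$
Here $\hat N/N\to_p1$. A Taylor expansion gives, uniformly in $x$,
$$\Delta(x)=-\frac{\sqrt n(\hat\alpha-\alpha_0)^\top x^*b(x)+\ell(x)}{b(x)+f_0}+o_p(1).$$
Applying (A8) to each $\psi_j$ shows that $\|\sqrt n(\hat P_B-\hat P_A)\Psi\|=O_p(K^{1/2})$. By (A7), we may replace $\hat g$ by $g_K$ in $\hat\mu_{\rm opt}$, with error $o_p(n^{-1/2})$.

Up to a uniform $o_p(1)$ term, $\Delta$ is a combination of finitely many fixed continuous functions $k(x)$, with $O_p(1)$ coefficients. For each of these, (A1) gives $P_B(kg_K)\to_pP(kg_*)=0$. Since $P_B|g_K|=O_p(1)$, we obtain $P_B(\Delta g_K)\to_p0$. With (1), this yields
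$$\sqrt n(\hat\mu_{\rm opt}-\bar Y)=\mathbb G_A(u-g_K)+\mathbb G_Bg_K+o_p(1).$$
The two leading terms are independent, and by (A1) their sum converges to $N(0,V_*)$.

Finally, $\hat V(\hat g)-V(\hat g)=O_p(K^2\epsilon_K)$, and (A7) gives $\sup|\hat g-g_K|\to_p0$. Hence $\hat V(\hat g)\to_pV_*$. ∎

## A4 Proof of Result 3

**Part (a).** Taking model expectations in $P_N\phi\to P\phi$, for bounded continuous $\phi$, shows that $Y$ has law $F(\cdot\mid X)$ given $(X,a)$ under $P$. For such $\phi$, the function $\phi_0=E_P(\phi\mid X,a)$ is also bounded and continuous.

The design variance of $\mathbb G_A\phi$ is a quadratic form in the independent variables $\phi(Z_i)$, with diagonal coefficients $a_i/N$. Its model expectation is therefore
$$\operatorname{Var}(\mathbb G_A\phi_0)+P_N\{a\operatorname{Var}_P(\phi\mid X,a)\}.$$
By C2 and bounded convergence,
$$\Sigma(\phi)=\Sigma(\phi_0)+P\{a(\phi-\phi_0)^2\}.\tag{A9}$$
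This extends to $L^2(P)$ by continuity. For $g\in\mathcal G$, it gives
$$V(g)=C+P\{\bar a(u-u_0-g)^2+bg^2\}.$$
The integrand is minimised pointwise by $g=\lambda(u-u_0)$, which belongs to $\mathcal G$. The minimum is $C+L$.

**Part (b).** Repeat the construction of Appendix A2, now with cells $\tau$ defined by $(x,a)$ alone and with $u_0$ in place of $s$. This gives cell sizes $N_\tau(t)$ and a design that do not involve the outcomes. Define
$$e=a(1-\lambda)(u-u_0).$$
Then $E_P(e\mid X,a)=0$. Since $\bar a(1-\lambda)=\lambda b$, we also have $E_P(e\mid X,Y)=bg_*$.

For the $j$th $y$-interval, let $F_{\tau j}=P(j\mid\tau)$ and $e_{\tau j}=E_P(e\mid\tau,j)$, omitting pairs with $F_{\tau j}=0$. Give the individuals in cell $\tau$ independent outcomes, equal to $\tilde y_j$ with probability $F_{\tau j}(1+te_{\tau j}/\sqrt n)$. These are valid probabilities for large $N$.

Generate the outcomes for different $t$ by inversion from common uniform variables. Let $q_{\tau j}(t)$ be the resulting proportion of cell $\tau$ with outcome $\tilde y_j$. Between $0$ and $t$, the expected number of individuals added, removed or given a different outcome is $O(N/\sqrt n)$. The difference of each count has variance of that order. Since $n\le N$,
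$$q_{\tau j}(0)\to_pF_{\tau j},\qquad\sqrt n\{q_{\tau j}(t)-q_{\tau j}(0)\}\to_ptF_{\tau j}e_{\tau j}.\tag{A10}$$

Condition on these proportions for all $t$ in the support of a finite prior. By passing to subsequences, we may treat (A10) as almost sure convergence. The information has three parts.

- The base sample contributes $\Sigma(\omega\tilde s)$, where now $\tilde s=E_P(u_0\mid\tau)$. This tends to $C$ as $J\to\infty$.
- Given the cell sample sizes, the outcome counts in Sample A are multivariate hypergeometric. In cell $\tau$, the covariance matrix of the sample proportions is asymptotic to $\tilde a_\tau\{\operatorname{diag}(F_\tau)-F_\tau F_\tau^\top\}/(np_\tau)$. By the hypergeometric local limit theorem and (A10), these counts contribute $\sum_{\tau,j}p_\tau F_{\tau j}e_{\tau j}^2/\tilde a_\tau$. This tends to $P(e^2/a)$.
- The Sample B counts are independent binomials, as before. Now $h_\sigma=E_P\{(\Omega\tilde s)_\tau/p_\tau+e_{\tau j}\mid\sigma\}$. Because $Y$ and $a$ are independent given $X$, this tends in $L^2(P)$ to $E_P(Hu_0\mid X)+bg_*$.

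As $k$ approaches $-E_P(Hu_0\mid X)$, the total information tends to
$$C+P(e^2/a)+P(bg_*^2)=C+L.$$
By (A5) and (A10), the derivative of the target tends to $\Sigma(u_0)+P(ue)=C+L$.

Make the diagonal choice of $J$ as in Appendix A2 and apply the minimax theorem conditionally. Its prior depends only on $D,I,\Lambda$ and $\epsilon$, so Fatou's lemma gives (3) unconditionally.

It remains to check the limits of these sequences. Sampling within cells adds an asymptotically independent normal term to $\mathbb G_A\phi$. Its limiting variance is $\sum_\tau p_\tau\tilde a_\tau\operatorname{Var}(\phi\mid\tau)$, computed from the rounded records. By (A6) and (A9), the total variance tends to $\Sigma(\phi)$ as $J\to\infty$, and it obeys a bound of the form in C2. Condition C1 follows from (A5) and (A10).

**Part (c).** Define
$$W_i=S_i\lambda(X_i)\Big\{\frac{R^B_i}{\pi^B(X_i)}-\frac{R^A_i}{\pi^A_i}\Big\},$$
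and let $\hat W_i$ be its estimated version. Uniform consistency gives
$$|\hat W_i-W_i|\le o_p(1)\{R^A_i/\pi^A_i+R^B_i/\pi^B(X_i)\},$$
uniformly in $i$. Therefore $N^{-1}\sum_i|\hat W_i-W_i|\to_p0$ and $nN^{-2}\sum_i(\hat W_i-W_i)^2\to_p0$.

Given the sample indicators, the weights are fixed and the errors $Y_i-m(X_i)$ are independent, with mean zero and bounded variance. Hence
$$\frac{\sqrt n}N\sum_i(\hat W_i-W_i)\{Y_i-m(X_i)\}\to_p0.$$

Let $\dot m$ be the gradient of the outcome model at $\beta_0$. By (A1), $N^{-1}\sum_iW_i\dot m(X_i)=(P_B-P_A)(S\lambda\dot m)\to_p0$. The same holds with $\hat W_i$ in place of $W_i$. Since $N^{-1}\sum_i|\hat W_i|=O_p(1)$, a Taylor expansion shows that estimating $\beta$ changes (6) by $o_p(n^{-1/2})$. Thus
$$\sqrt n(\hat\mu_\lambda-\bar Y)=\mathbb G_A(u-g_*)+\mathbb G_Bg_*+o_p(1).$$
Applying (A1) conditionally on the outcomes gives the limit $N(0,V_*)$.

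For the kernel estimates, let $\mathcal K_x$ be a Gaussian kernel centred at $x$, and set
$$\hat a(x)=\frac{P_A(a\mathcal K_x)}{P_A\mathcal K_x},\qquad\hat\pi^B(x)=\frac{\sum_iR^B_i\mathcal K_x(X_i)}{\sum_iR^A_i\mathcal K_x(X_i)/\pi^A_i}.$$
Put $\hat b=f(1/\hat\pi^B-1)$ and $\hat\lambda=\hat a/(\hat a+\hat b)$. For a fixed bandwidth, (A1) and equicontinuity show that $\hat a$ and $\hat\pi^B/f$ converge uniformly in probability to kernel averages of $\bar a$ and $1/(b+f_0)$ under $P$. As the bandwidth tends to zero, these averages converge uniformly to $\bar a$ and $1/(b+f_0)$, because both functions are continuous on the compact support $\mathcal X$. A slowly shrinking bandwidth therefore gives uniform consistency.

**Part (d).** If the outcome model is correct, the checking statistic is $O_p(\sqrt{K/n})=o_p(1/K)$. Then $\hat\mu_\lambda$ is selected with probability tending to one, and part (c) applies.

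Otherwise, $m-m(\cdot;\beta_0)$ is a nonzero continuous function on the support of $X$. So $P[\phi\{m-m(\cdot;\beta_0)\}]\ne0$ for some monomial $\phi$ in $x$, and the checking statistic is bounded away from zero in probability. Then $\hat\mu_{\rm opt}$ is selected with probability tending to one. In this case the selection model is correct by assumption, and Result 2 applies conditionally on the outcomes. ∎

## A5 Proof of Result 4

Put $r_1=E_*(r)$ and $r_2=E_*(1/r)$, so that $r_1r_2=\theta$. Since $\bar a=\lambda b(1+r)$ and $b=\lambda b(1+1/r)$,
$$L_A=L(1+r_1),\qquad L_B=L(1+r_2).\tag{A11}$$
Thus $(L_A-L)(L_B-L)=\theta L^2$. Solving for the positive root $L$ proves (a).

For (b), let $L_0=\min(L_A,L_B)$ and $G_0=C/(C+L_0)\ge G$. By (A11), $L_0\le(1+\sqrt\theta)L$. Therefore
$$\frac{V_*}{C+L_0}\ge G_0+\frac{1-G_0}{1+\sqrt\theta}=\frac{1+G_0\sqrt\theta}{1+\sqrt\theta}\ge\frac{1+G\sqrt\theta}{1+\sqrt\theta}.$$
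If $V_H=V_D$, then $r_1=r_2=\sqrt\theta$ and $G_0=G$, so both inequalities are equalities.

For (c), equation (A11) and the inequality $r_1+r_2\ge2\sqrt\theta$ give
$$\frac{L_AL_B}{L_A+L_B}=L\Big(1+\frac{\theta-1}{2+r_1+r_2}\Big)\le L\,\frac{1+\sqrt\theta}2,$$
with equality when $r_1=r_2$. Adding $C\ge0$ to numerator and denominator gives the bounds on $V_{\rm comb}/V_*$. The lower bound is attained exactly when $\theta=1$. By the equality case of the Cauchy–Schwarz inequality, this happens exactly when $r$ is constant almost everywhere on $\{Sv>0\}$.

The inequality in (d) is Kantorovich's. If $r\in[r_0,\kappa r_0]$, then $r+\kappa r_0^2/r\le(1+\kappa)r_0$. Taking expectations gives
$$2r_0\sqrt{\kappa\theta}\le r_1+\kappa r_0^2r_2\le(1+\kappa)r_0.$$

For sharpness, take $S=1$, $v=1$ and Poisson sampling for Sample A. Let the population consist of two covariate groups of equal size, with means $\pm m_0$ and with $(a,b)$ equal to $(1,\sqrt\kappa)$ and $(\sqrt\kappa,1)$. Saturated nuisance models are correct. Here $L_A=L_B$ and
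$$r_1=r_2=\frac{1+\kappa}{2\sqrt\kappa}.$$
Finally, $C=m_0^2L_A$, so $G=m_0^2/(1+m_0^2)$ can take any value in $[0,1)$. ∎
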